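\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\Qbar}{\bar{\Q}}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bfa}{\mathbf a}
\newcommand{\cH}{\mathscr H}
\newcommand{\cB}{\mathscr B}
\newcommand{\cJ}{\mathscr J}
\newcommand{\cV}{\mathscr V}
\newcommand{\ev}[1]{\langle #1\rangle}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\wid}{wd}

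\subjclass[2020]{Primary: 11J87, 11J85. Secondary: 11B37, 11B39.}
\keywords{Transcendence, algebraic independence, linear recurrences, Subspace Theorem}

\begin{document}
\title[Lacunary series of reciprocals of linear recurrences]{Transcendence and algebraic independence of lacunary series of reciprocals of linear recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen proved that $\sum c_k/u_{n_k}$ is transcendental when $u$ is a binary recurrence attached to a real quadratic unit, the coefficients have small height, and $n_{k+1}/n_k\geq c>2$. We prove this for every non-degenerate algebraic linear recurrence with a root outside the unit circle, and we show that $c>1$ suffices when two roots are multiplicatively independent. For simple recurrences, coefficients in a finite set, and any $c>1$, we prove that such sums are algebraically independent as soon as they are linearly independent together with $1$, and that all linear relations come from telescoping. For Fibonacci and Lucas numbers, the only source of algebraic dependence is Millin's identity.
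\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $F_n$ and $L_n$ be the Fibonacci and Lucas numbers. Millin's series $\sum_{k\geq0}1/F_{2^k}$ telescopes to $(7-\sqrt5)/2$, and more generally
\begin{equation}\label{eq:Millin}
\sum_{k\geq 0}\frac1{F_{2^kd}}\in\Q-\frac{\sqrt5}{2}\qquad(d\geq1).
\end{equation}
Erd\H os and Graham \cite[pp.~64--65]{EG} asked whether $\sum1/F_{n_k}$ is irrational whenever $n_{k+1}/n_k\geq c>1$. Nguyen \cite{Ng} proved that it is transcendental when $c>2$. Call a set $A$ of positive integers \emph{lacunary} if $\#(A\cap[x,2x])$ is bounded. Equivalently, $A$ is a finite union of sequences whose consecutive ratios are at least some $c>1$. This paper is about the following question.

\begin{question}
Which algebraic relations hold among sums of reciprocals of linear recurrences over arbitrary lacunary sets?
\end{question}

For Fibonacci and Lucas numbers the answer is as follows.

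\begin{theorem}\label{thm:FL}
For $1\leq i\leq m$, let $(a_{i,n})_n$ and $(b_{i,n})_n$ take their values in a finite set of algebraic numbers and vanish outside a lacunary set. The $m$ numbers
$$\sum_{n\geq1}\Big(\frac{a_{i,n}}{F_n}+\frac{b_{i,n}}{L_n}\Big)$$
are algebraically dependent if and only if some non-trivial $\Qbar$-linear combination $(a_n,b_n)_n$ of the $m$ sequences $(a_{i,n},b_{i,n})_n$ satisfies
\begin{equation}\label{eq:exception}
b_n=0\quad\text{and}\quad a_{2n}=a_n\qquad\text{for all large $n$.}
\end{equation}
\end{theorem}

For instance, let $A_1,\ldots,A_m$ be disjoint infinite lacunary sets and choose $f_n\in\{F_n,L_n\}$. Then the numbers $\sum_{n\in A_i}1/f_n$ are algebraically independent, unless the sum of some of them is, up to finitely many terms, a finite sum of series \eqref{eq:Millin}. The case $m=1$ and \eqref{eq:Millin} give the irrationality asked for by Erd\H os and Graham. We claim no priority for that case: our subjects are algebraic independence and general recurrences.

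Earlier work follows two lines. The first is Mahler's method. It gives the transcendence theorems of Becker--T\"opfer \cite{BT} and Duverney--Kanoko--Tanaka \cite{DKT}, and the algebraic independence theorem of Nishioka \cite{Nis}. It needs a functional equation, so the indices must follow a rigid pattern such as $d^k+r$. The second is the Subspace Theorem, which allows arbitrary indices. Corvaja and Zannier \cite{CZ02a} used it for lacunary power series. Nguyen's main theorem \cite[Theorem~1.3]{Ng} treats $\sum c_{n_k}/u_{n_k}$ for $c>2$, where $c_n$ and $u_n=a_n\alpha^n-b_n\beta^n$ are rational, $\alpha$ and $\beta$ are conjugate real quadratic units, and $a_n,b_n,c_n$ have height $o(n)$. See \cite[\S1.3]{Bad} for a recent account of the problem.

Let $h$ be the absolute logarithmic height. Our first main result extends Nguyen's theorem to all orders and all algebraic roots. No dominant root is required.

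\begin{theorem}\label{thm:general}
Let $K\subset\C$ be a number field. Let $\alpha_1,\ldots,\alpha_\ell\in K^*$ satisfy $\max|\alpha_i|>1$, with no $\alpha_i/\alpha_j$ $(i\neq j)$ a root of unity. Let $n_k$ be positive integers with $n_{k+1}/n_k\geq c>1$. Let $c_k,a_{1,k},\ldots,a_{\ell,k}\in K^*$ have height $o(n_k)$, and assume that no denominator in
$$s=\sum_{k\geq1}\frac{c_k}{a_{1,k}\alpha_1^{n_k}+\cdots+a_{\ell,k}\alpha_\ell^{n_k}}$$
is zero. Then $s$ is transcendental in each of the following cases:
\begin{itemize}
\item[(i)] two of the $\alpha_i$ are multiplicatively independent;
\item[(ii)] $c>2$;
\item[(iii)] no sequence of ratios $n_l/n_k$ with $l>k\to\infty$ has a rational limit.
\end{itemize}
\end{theorem}

The bound in (ii) is sharp by \eqref{eq:Millin}. If $\ell=2$ and $\alpha_1,\alpha_2$ are conjugate quadratic irrationals, then (i) holds unless $\alpha_1\alpha_2=\pm1$.

To state the second main result, let $\mathscr L$ be the $\Qbar$-vector space spanned by all the numbers
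$$\sum_{n\in A}\frac{b_1\beta_1^n+\cdots+b_{\ell'}\beta_{\ell'}^n}{a_1\alpha_1^n+\cdots+a_\ell\alpha_\ell^n}.$$
Here $a_i,\alpha_i,b_j,\beta_j\in\Qbar^*$, no $\alpha_i/\alpha_j$ $(i\ne j)$ is a root of unity, $\max|\beta_j|<\max|\alpha_i|$, and $A$ is a lacunary set on which the denominator does not vanish. All these data may change from one generator to another.

\begin{theorem}\label{thm:independence}
Let $s_1,\ldots,s_m\in\mathscr L$. If $1,s_1,\ldots,s_m$ are linearly independent over $\Qbar$, then $s_1,\ldots,s_m$ are algebraically independent.
\end{theorem}

Proposition~\ref{prop:telescope} describes the linear relations: a series in $\mathscr L$ is algebraic exactly when it telescopes.

\begin{example}
The roots of the Tribonacci sequence $T_n$ satisfy (i). By Theorems~\ref{thm:general} and~\ref{thm:independence}, if $n_{k+1}/n_k\geq c>1$, then the sums of $1/T_{n_k}$ over disjoint infinite sets of indices $k$ are algebraically independent. The same holds for $3^n-2^n$, and for $(2+i)^n+(2-i)^n$.
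\end{example}

Two natural extensions of Theorem~\ref{thm:independence} are false.

\begin{example}\label{ex:false}
Coefficients of height $o(n)$ cannot be allowed. Let $s_1$ and $s_2$ be the sums of $1/F_{k!}$ over odd and over even $k\geq1$. They are algebraically independent by Theorem~\ref{thm:FL}, so $1,s_1,s_2,s_1s_2$ are linearly independent. But $s_1s_2=\sum c_k/F_{k!}$, where $c_k$ is a partial sum of $s_1$ or $s_2$ of height $O((k-1)!)$.

Multiple roots cannot be allowed either. Put $n_1=1$ and, for $k\geq 2$,
$$m_k=2^{l_k}\sum_{j<k}2^{-n_j},\qquad n_k=m_k-l_k+1,$$
with $l_k$ so large that $m_k\in\Z$ and both sequences at least triple at each step. Then $s=\sum2^{-n_k}$ is transcendental, and $s^2=\sum4^{-n_k}+\sum m_k2^{-m_k}$.
\end{example}

The obstacle identified in \cite{Ng} is that the partial sums are not $S$-integers, so their height is paid once for each variable in the Subspace Theorem. We arrange that a fixed proportion of the linear forms is small, and the loss then no longer depends on the number of terms. This gives a linear disjointness statement, Proposition~\ref{prop:disjoint}, which turns numerical relations into identities between formal series. For algebraic independence we study the smallest variety of small height that passes very close to $(s_1,\ldots,s_m)$, and prove that it is linear.

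Several ideas are borrowed. Multiplying one small linear form by many monomials is a device of Ru--Vojta \cite{RV} and Corvaja--Zannier \cite{CZ02b}, and \cite{CZ05} has a Roth inequality for quotients of power sums. Li and Hong \cite[Lemma~2.3]{LH} use a closely related construction, with monomials ordered by weight, for series with $n_{k+1}/n_k\to\infty$. Finishing with the gradient of a relation of least degree is a familiar argument for such series; see \cite[Lemma~2.1]{LH}. The comparison of expansions at $0$ and $\infty$ in Section~\ref{sec:trans} is a formal counterpart of the conjugation argument in \cite{Ng}. We handle subsequences by an ultrapower, in the manner of Robinson and Roquette \cite{RR}.

\section{The Subspace Theorem}\label{sec:subspace}
Let $K\subset\C$ be a number field, with absolute values $|\cdot|_w$ normalized as in \cite[Chapter~1]{BG}. The place $w_0$ of the given embedding has $|x|_{w_0}=|x|^\mu$ for some $\mu>0$. For a non-zero vector $x$, put $|x|_w=\max|x_i|_w$; its projective height is $h(x)=\sum_w\log|x|_w$. For $a\in K^*$ we have
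\begin{equation}\label{eq:Liouville}
\sum_w\big|\log|a|_w\big|=2h(a).
\end{equation}

\begin{theorem}[Subspace Theorem, {\cite[Theorem~7.2.2]{BG}}]\label{thm:subspace}
Let $D\geq2$, let $S$ be a finite set of places of $K$, and let $\epsilon>0$. For $w\in S$, let $L_{w,1},\ldots,L_{w,D}$ be independent linear forms on $K^D$. The non-zero $x\in K^D$ with
$$\sum_{w\in S}\sum_{i=1}^D\log\frac{|L_{w,i}(x)|_w}{|x|_w}<-(D+\epsilon)h(x)$$
lie in finitely many hyperplanes.
\end{theorem}

Fix a non-principal ultrafilter on $\N$. We write ${}^*X$ for the ultrapower of $X$ and $\st$ for the standard part. Constants and the lengths of finite sums are always standard. Besides transfer, we use \emph{saturation} \cite{Gol}: if $X_1\supset X_2\supset\cdots$ and $Y_1\subset Y_2\subset\cdots$ are internal sets with $\bigcap X_j\subset\bigcup Y_j$, then $X_j\subset Y_j$ for some $j$.

A \emph{scale} is a positive infinite $N\in{}^*\R$. We write $x=O(N)$ if $x/N$ is finite, $x=o(N)$ if it is infinitesimal, and $x\asymp N$ if $0<\st(x/N)<\infty$. For $x\in{}^*\C$ put
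$$v(x)=v_N(x)=\st\big(-\log|x|/N\big)\in[-\infty,+\infty].$$
The ring $\{v>-\infty\}$ modulo the ideal $\{v=+\infty\}$ is a field $\C_N$, on which $v$ is a valuation. Define the fields
$$K_N=\{x\in{}^*K:h(x)=O(N)\},\qquad K_N^0=\{x\in{}^*K:h(x)=o(N)\}.$$
By \eqref{eq:Liouville}, $K_N$ embeds in $\C_N$, and $v$ is trivial on $K_N^0$. The usual bound for the height of a root of a polynomial shows that $K_N$ is algebraically closed in ${}^*K$.

Fix multiplicatively independent $\gamma_1,\ldots,\gamma_r\in K^*$, and write $\gamma^{\bfe}=\prod\gamma_i^{e_i}$. Recall that $h(\gamma^\bfe)$ lies between two positive constant multiples of $\|\bfe\|$. Let $S$ consist of the archimedean places and those where some $\gamma_i$ is not a unit. Put
$$\Gamma_N=\{\gamma^\bfe:\bfe\in{}^*\Z^r,\ \|\bfe\|=O(N)\}.$$
A \emph{monomial} is an element $\omega$ of $(K_N^0)^*\,\Gamma_N$. By \eqref{eq:Liouville} and the product formula,
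\begin{equation}\label{eq:monomial}
\sum_{w\notin S}\big|\log|\omega|_w\big|=o(N),\qquad\sum_{w\in S}\log|\omega|_w=o(N).
\end{equation}

\begin{lemma}\label{lem:ineq}
Let $x_i=\omega_iy_i$ $(1\leq i\leq D)$ be linearly independent over $K$, where the $\omega_i$ are monomials and $y_i\in K_N$. For $w\in S$, let $(x_{w,i})_i$ be a $K$-basis of $\sum Kx_i$. Then
$$\sum_{w\in S}\sum_{i=1}^D\log\frac{|x_i|_w}{|x_{w,i}|_w}\leq D\,h(y_1:\cdots:y_D)+o(N).$$
\end{lemma}
\begin{proof}
The case $D=1$ is trivial. Otherwise, $x$ lies in no hyperplane defined over $K$, and $h(x)=O(N)$. Theorem~\ref{thm:subspace}, transferred for each $\epsilon$, gives
$$-\sum_{w\in S}\sum_i\log|x_{w,i}|_w\leq D\sum_{w\notin S}\log|x|_w+o(N)\leq D\sum_{w\notin S}\log|y|_w+o(N),$$
where we used \eqref{eq:monomial}. Add the inequalities $\sum_{w\in S}\log|x_i|_w\leq\sum_{w\in S}\log|y|_w+o(N)$.
\end{proof}

The next lemma is a form of known results on sums of $S$-units \cite{Ev}.

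\begin{lemma}\label{lem:units}
\begin{itemize}
\item[(i)] Monomials $\omega_i$ in distinct classes modulo $(K_N^0)^*$ are linearly independent over $K_N^0$, and $v(\sum\omega_i)=\min v(\omega_i)$.
\item[(ii)] Elements $\gamma^\bfe$ whose exponents are distinct in ${}^*\Z^r/\Z^r$ are linearly independent over $K$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Normalize a shortest vanishing sum of monomials in distinct classes as $\omega_1+\cdots+\omega_D=1$. Then $D\geq2$, and $\omega_1,\ldots,\omega_D$ are independent over $K$. Apply Lemma~\ref{lem:ineq} with all $y_i=1$, replacing at each $w\in S$ the largest $\omega_i$ by $1$. With \eqref{eq:monomial} this gives $h(\omega_1:\cdots:\omega_D)=o(N)$. So $\omega_1/\omega_2\in K_N^0$, a contradiction. For the valuation, replace the largest $\omega_i$ by $\sum\omega_i$ at $w_0$ only.

(ii) Divide a shortest relation by one of its terms, and take $N=\max\|\bfe\|$. The terms lie in at least two classes modulo $(K_N^0)^*$. By (i) the sum over each class vanishes, which gives a shorter relation.
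\end{proof}

At a scale $N$ we use two choices of a field $R_0$ and of an additive map $n\mapsto[n]$ from $\{n\in{}^*\Z:n=O(N)\}$ onto a $\Q$-vector space $\Lambda$:
\begin{itemize}
\item the \emph{coarse} one: $R_0=K_N^0$, $\Lambda=\R$, and $[n]=\st(n/N)$;
\item the \emph{fine} one: $R_0=K$, and $[n]$ is the class of $n$ modulo $\Z$.
\end{itemize}
In both cases $[n]/b=[\lfloor n/b\rfloor]$ for integers $b\geq1$. By Lemma~\ref{lem:units}, the ring $R=R_0[\Gamma_N]$ is graded by $G=\Lambda^r$, with $R_{[\bfe]}=R_0\gamma^\bfe$. The valuation takes a constant value $v(g)$ on $R_g\setminus\{0\}$, which is linear in $g$. Moreover $v(x)=\min\{v(g):g\in\supp x\}$ for $x\in R$; in the fine case, collect the terms by coarse degree first. Let $E\subset K_N$ be the fraction field of $R$, and let $\widehat E$ be its closure in $\C_N$.

\begin{proposition}\label{prop:disjoint}
For either grading, $\widehat E$ and $K_N$ are linearly disjoint over $E$. In particular $\widehat E\cap K_N=E$.
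\end{proposition}
\begin{proof}
Let $y_0,\ldots,y_m\in K_N$ be independent over $E$. We find $C$ such that
\begin{equation}\label{eq:Roth}
v(p_0y_0+\cdots+p_my_m)\leq v(p_0y_0)+C\qquad(p_i\in R,\ p_0\neq0).
\end{equation}
This suffices. Indeed, given a relation $\sum t_iy_i=0$ over $\widehat E$, say with $t_0=1$, we could approximate the $t_i$ by fractions $p_i/p_0$ and contradict \eqref{eq:Roth}.

Consider the finite set formed by $1$ and the non-zero homogeneous components of the $p_i$. Let $W_l$ be the $K$-span of the products of $l$ elements of this set, let $\cB_l$ be a basis made of such products, and let $d_l=\#\cB_l$. Since $d_l$ grows at most polynomially, we may fix $l$ with $d_{l+1}\leq2d_l$.

Give $R_g$ the weight $v(g)$, and let $p_0^*$ be the part of $p_0$ of least weight. The elements of $p_0^*\cB_l$ are independent, and each has a single weight. Complete them to a basis of $W_{l+1}$ by a set $\cB'\subset\cB_{l+1}$. This basis has the same weights as $\cB_{l+1}$, with the same multiplicities. The family $p_0\cB_l\cup\cB'$ is also a basis, because its parts of least weight are independent. So the sum of $v$ over $p_0\cB_l\cup\cB'$ equals the sum of $v$ over $\cB_{l+1}$.

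Put $\xi=\sum p_iy_i$. Apply Lemma~\ref{lem:ineq} to the elements $by_i$ with $b\in\cB_{l+1}$ and $0\leq i\leq m$. Keep this basis at every $w\neq w_0$, and at $w_0$ use the basis
$$b\xi\ \ (b\in\cB_l),\qquad by_0\ \ (b\in\cB'),\qquad by_i\ \ (b\in\cB_{l+1},\ i\geq1).$$
We get $\mu d_l\,(v(\xi)-v(p_0y_0))\leq(m+1)d_{l+1}\st(h(y)/N)$. Hence \eqref{eq:Roth} holds with $C=2(m+1)\mu^{-1}\st(h(y)/N)$.
\end{proof}

\section{Preliminary results and preparation for the proofs}\label{sec:prelim}
For $f\in K(X_1,\ldots,X_r)$ write $f\ev n=f(\gamma_1^n,\ldots,\gamma_r^n)$. Put $\|\sum a_\bfe X^\bfe\|=\max_{a_\bfe\neq0}|\gamma^\bfe|$ and $\|0\|=0$, and extend this absolute value to quotients. We call $f$ \emph{decaying} if $\|f\|<1$.

\begin{definition}
A series $s=\sum_{n\in A}f_n\ev n$ is \emph{admissible} if $A$ is lacunary, all terms are defined, and the $f_n$ are decaying quotients of polynomials of bounded degree whose coefficients have height $o(n)$. It is of \emph{finite type} if the $f_n$ lie in a finite set. Its \emph{head} and \emph{tail} are $y(x)=\sum_{n\leq x}f_n\ev n$ and $t(x)=\sum_{n>x}f_n\ev n$.
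\end{definition}

Given finitely many characteristic roots, choose $\gamma_1,\ldots,\gamma_r$ to be a basis, modulo torsion, of the group they generate. Each root is then a root of unity times some $\gamma^\bfe$, and the roots of one denominator have distinct exponents $\bfe$. Absorb the roots of unity into the coefficients. We see that the series of Theorem~\ref{thm:general} is admissible. Likewise, finitely many elements of $\mathscr L$ are of finite type, for a common choice of $K$, $\gamma$ and $A$.

Order $G$ as a group in such a way that $v(g)>0$ implies $g>0$. The formal sums $x=\sum_gx_g$, with $x_g\in R_g$ and with well-ordered support, form a field $\cH$ \cite{Neu}. It is complete for $v(x)=v(\min\supp x)$, so $\widehat E$ embeds in it. We write $x|_W=\sum_{g\in W}x_g$.

\begin{lemma}\label{lem:tail}
An admissible series converges, and there is $\delta>0$ with the following property. Let $N$ be a scale, and let $\nu_1<\nu_2<\cdots$ be the elements of ${}^*A$ that exceed $N$ and are $O(N)$; there may be finitely many, or none. Use the coarse grading, or either grading if the series is of finite type. Then $y(N)\in K_N$, and
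$$t(N)=\sum_jf_{\nu_j}\ev{\nu_j}\quad\text{in }\widehat E.$$
The $j$th term has valuation at least $\delta\st(\nu_j/N)$, which grows at least geometrically. It is supported in the subspace $U_j=\Q^r[\nu_j]$ of $G$.
\end{lemma}
\begin{proof}
The $\|f_n\|$ take finitely many values, all at most $\exp(-2\delta)$ for some $\delta>0$. For infinite $n$, Lemma~\ref{lem:units}(i) gives $v_n(f_n\ev n)=-\log\|f_n\|$. Hence $|f_n\ev n|\leq\exp(-\delta n)$ for all large $n$, and $|t(x)|\ll\exp(-\delta x)$. Also $h(f_n\ev n)\ll n$, so $h(y(x))\ll x$ because $A$ is lacunary. Finally, the numerator and denominator of the $j$th term lie in $R$ and are supported in $U_j$. The assertions follow.
\end{proof}

Note that two of the $U_j$ either coincide or meet only in $0$.

For a $\Q$-affine function $\theta:G\to\Q$, put $D_\theta x=\sum\theta(g)x_g$. This operator on $\cH$ is a derivation plus a scalar. It preserves $R$ and $E$, and it does not enlarge supports.

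\begin{lemma}\label{lem:support}
Let $x=\sum_{j\geq1}x_j\in E$, where $x_j\in\cH$ is supported in an affine subspace $W_j$ of $G$ and $v(x_j)/j\to\infty$. Then $\supp x\subset W_1\cup\cdots\cup W_J$ for some $J$.
\end{lemma}
\begin{proof}
Write $x=p/q$ with $p,q\in R$ supported in $\{|v|\leq C\}$. Choose $J$ so that $v(x_j)>2C(J+1)$ for all $j>J$. Let $g\notin W_1\cup\cdots\cup W_J$. For $j\leq J$ choose $\theta_j$ vanishing on $W_j$ but not at $g$, and put $x'=D_{\theta_1}\cdots D_{\theta_J}x$. Then $v(x')>2C(J+1)$. By the quotient rule, $q^{J+1}x'$ lies in $R$ and is supported in $\{|v|\leq C(J+1)\}$. So $x'\ne0$ would give $v(x')\leq2C(J+1)$. Hence $x'=0$, and so $x_g=0$.
\end{proof}

\begin{lemma}\label{lem:coset}
Let $x\in E$ and let $U$ be a subspace of $G$. Suppose that only finitely many cosets of $U$ meet $\supp x$ in an infinite set. Then for every coset $W$ we have $x|_W=p/q$, with $p,q\in R$ supported in $W$ and in $U$ respectively.
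\end{lemma}
\begin{proof}
Let $x'$ be the restriction of $x$ to the union of $W$ and the exceptional cosets. Take $q_0\in R\setminus\{0\}$ with $q_0x\in R$. The series $q_0x'=q_0x-q_0(x-x')$ is supported on finitely many cosets and has finitely many terms in each. So $x'\in E$. Apply operators $D_\theta$ with $\theta$ constant on cosets, equal to $1$ on $W$ and to $0$ on another given coset. This shows that $x|_W\in E$. Finally, restrict a denominator of $x|_W$ to a coset where it is non-zero, and multiply by a homogeneous element to move its support into $U$.
\end{proof}

Enumerate the decaying functions over $K$ as $\varphi_1,\varphi_2,\ldots$. Call a number \emph{$(B,x)$-short} if it is a sum of at most $B$ terms $\varphi_i\ev n$ with $i\leq B$ and $x/B\leq n\leq Bx$. For fixed $B$ this is an internal condition.

\begin{proposition}\label{prop:telescope}
Let $s$ be of finite type, and use the fine grading.
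\begin{itemize}
\item[(i)] Suppose that $t(N)$ is equal in $\C_N$ to some $\xi\in K_N$. For each $j$ we have $t(N)|_{U_j}=\varphi\ev\nu$, with $\varphi$ decaying and $\nu=\lfloor\nu_j/b\rfloor$ for some integer $b\geq1$. This restriction is zero for all but finitely many of the distinct spaces $U_j$, and $\xi$ is $(B,N)$-short for some $B$.
\item[(ii)] We have $s\in K$ if and only if there is $B$ such that $t(x)$ is $(B,x)$-short for all large $x$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Proposition~\ref{prop:disjoint} gives $t(N)\in E$. By Lemma~\ref{lem:support}, its support lies in finitely many $U_j$, and it omits $0$. By Lemma~\ref{lem:coset}, $t(N)|_{U_j}=p/q$ with $p,q$ supported in $U_j$, hence in $\Z^r[\nu_j]/b$ for some $b$. Thus $p/q=\varphi\ev\nu$, and $\varphi$ is decaying because $v(p/q)>0$. The sum of the distinct restrictions equals $\xi$ in $\C_N$, hence in $K_N$.

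(ii) Short numbers lie in $K$. Conversely, if $s\in K$, then (i) applies at every scale with $\xi=t(N)$. Conclude by saturation, with $X_j=\{x\geq j\}$, and transfer.
\end{proof}

\begin{remark}
Since $K$ may be enlarged, (ii) characterizes the algebraic series of finite type. With the coarse grading, the proof of (i) shows that every admissible series with algebraic sum telescopes, the functions $\varphi$ now having coefficients in $K_N^0$. This covers the cases left out of Theorem~\ref{thm:general}. We do not list the telescoping identities that can occur there.
\end{remark}

\section{The proof of Theorem~\ref{thm:general}}\label{sec:trans}
Suppose that $s$ is algebraic, and enlarge $K$ so that $s\in K$. Use the coarse grading. The exponents of $\alpha_1,\ldots,\alpha_\ell$ form a set $I$ of $\ell$ vectors that generates $\Z^r$. Put $\delta=\log\max|\alpha_i|=-\min_Iv>0$.

Let $k$ be infinite. At the scale $n_{k+1}$, the first term of $t(n_k)$ has valuation $\delta$ and the rest has valuation at least $c\delta$. So $t(n_k)$ is a non-zero element of $K_{n_k}$, and it remains non-zero in $\C_{n_k}$. By Lemma~\ref{lem:tail}, $n_{k+1}/n_k$ is finite.

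Fix an infinite $k$. Put $N=n_k$ and $\lambda_j=\st(n_{k+j}/N)$, so that $\lambda_j<\infty$ and $\lambda_{j+1}\geq c\lambda_j$. Let $\F$ be an algebraic closure of $R_0$. As $\F^*$ is divisible, the inclusion $R_0^*\subset\F^*$ extends to a homomorphism $\iota$ on all monomials. The map $x_g\mapsto\iota(x_g)T^g$ embeds $\cH$ in the field of ordinary Hahn series over $\F$. We work in that field, and a \emph{polynomial} is a series with finite support. Write the $(k+j)$th term of $s$ as $1/P_j$, and put
$$t_j=\sum_{i\geq j}\frac1{P_i}.$$
Each $P_j$ is a polynomial with support exactly $\lambda_jI$. By Proposition~\ref{prop:disjoint}, $qt_1$ is a polynomial for some non-zero polynomial $q$. Hence
\begin{equation}\label{eq:denominator}
q_jt_j\text{ is a polynomial, where }q_j=qP_1\cdots P_{j-1}.
\end{equation}

\begin{proof}[Case (i)]
Here $r\geq2$. We first find a real linear form $v'$ whose minimum on $I$ is $-\delta$ and is attained at least twice, and such that
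\begin{equation}\label{eq:cone}
\supp(1/P_j)\subset\{v'\geq\delta\lambda_j\}\qquad\text{for all }j.
\end{equation}
If $v$ attains its minimum twice, take $v'=v$. Otherwise it is attained only at some $\bfe_0\neq0$. As $I$ spans $\R^r$, some linear form $\theta$ vanishes at $\bfe_0$ and is negative at a point of $I$. Take $v'=v+\tau\theta$, with the least $\tau>0$ for which a second point of $I$ attains the value $-\delta$. The geometric series for $1/P_j$ is supported in $\lambda_j(-\bfe_0+\sum_{\bfe\in I}\Z_{\geq0}(\bfe-\bfe_0))$, which gives \eqref{eq:cone}.

Let $\ini(p)$ be the part of a polynomial $p$ on which $v'$ is least. In the identity
$$P_j\cdot(q_jt_j)=q_j+q_jP_jt_{j+1},$$
the last term does not affect the initial part, by \eqref{eq:cone} and $\lambda_{j+1}>\lambda_j$. So $\ini(P_j)$ divides $\ini(q)\prod_{i<j}\ini(P_i)$. By induction it divides a power of $\ini(q)$.

For each $j$, this divisibility holds in a Laurent polynomial ring in finitely many variables. There every irreducible factor of $\ini(P_j)$ has multiplicity less than $\ell$ (Haj\'os's lemma). Indeed, at most $\ell-1$ operators $D_\theta$ reduce $\ini(P_j)$ to a single non-zero term, and each lowers a multiplicity by at most one. Thus $\ini(P_j)$ divides $\ini(q)^\ell$ for every $j$. This is impossible, since the Newton polytope of $\ini(P_j)$ has diameter at least $\lambda_j\to\infty$.
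\end{proof}

From now on $r=1$, and we may assume $|\gamma_1|<1$. Then $G=\R$ with its usual order.

\begin{proof}[Case (iii)]
The hypothesis says that no $\lambda_j/\lambda_i$ with $i\neq j$ is rational. So the sets $\lambda_j\Q\setminus\{0\}$ are disjoint, and $\supp t_1$ meets every one of them. This contradicts Lemma~\ref{lem:support}.
\end{proof}

\begin{proof}[Case (ii)]
Write $\min I=-a<0$, $\max I=b$, and $\Delta=a+b\geq0$. A non-zero quotient $x$ of polynomials can be expanded in increasing or in decreasing powers of $T$. Let $o_0(x)$ be the least exponent in the first expansion, and $-o_\infty(x)$ the greatest in the second. Let $\wid(p)$ be the diameter of the support of a polynomial $p$. Then
\begin{equation}\label{eq:width}
o_0(x)+o_\infty(x)\leq\wid(p)\qquad\text{if $px$ is a non-zero polynomial.}
\end{equation}
Put $\Sigma_j=\sum_{i<j}\lambda_i\leq\lambda_j/(c-1)$. We have
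$$o_0(t_j)=a\lambda_j,\qquad o_\infty(1/P_j)=b\lambda_j,\qquad\wid(q_j)=\Delta\Sigma_j+O(1).$$
If $b\leq0$, then $t_j=t_1-\sum_{i<j}1/P_i$ gives $o_\infty(t_j)\geq b\Sigma_j-O(1)$. Then \eqref{eq:denominator} and \eqref{eq:width} give $a\lambda_j\leq a\Sigma_j+O(1)$, contradicting $c>2$. So $b>0$.

\emph{Step 1: the expansion at infinity.} A character $\chi:\R\to\F^*$ acts on both kinds of expansion by $\sigma_\chi(T^g)=\chi(g)T^g$. If $g\notin\lambda\Z$, some character is trivial at $\lambda$ and not at $g$. Fix $j$ and $g$ with $0<|g|<\lambda_j$. For $i\geq j$ choose $\chi_i$ with $\chi_i(\lambda_i)=1\neq\chi_i(g)$, and put
$$x=\prod_{i=j}^J(\sigma_{\chi_i}-1)\,t_j.$$
Then $o_0(x)\geq a\lambda_{J+1}$ and $o_\infty(x)\geq o_\infty(t_j)$, and $x$ has a denominator of width at most $2^{J}\wid(q_j)$. Since $c>2$, \eqref{eq:width} forces $x=0$ for large $J$. So $T^g$ is absent from the decreasing expansion of $t_j$.

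Now expand $t_j-\sum_{i\geq j}1/P_i$ termwise in decreasing powers; the sum converges because $b>0$. The result does not depend on $j$, and it has no exponent with $0<|g|<\lambda_j$. It is therefore a constant $\kappa$, and
$$o_\infty(t_j-\kappa)=b\lambda_j\qquad\text{for all }j.$$

\emph{Step 2: the ratios are integers.} Let $j$ be so large that $\wid(q_j)<\Delta\lambda_j$. Let $\sigma=\sigma_\chi$ with $\chi(\lambda_j)=1$. The element $\sigma t_j-t_j=\sigma t_{j+1}-t_{j+1}$ has $o_0+o_\infty\geq\Delta\lambda_{j+1}>2\wid(q_j)$, so it vanishes by \eqref{eq:width}. Consequently
$$\sigma(1/P_{j+1})-1/P_{j+1}=t_{j+2}-\sigma t_{j+2}.$$
This has $o_0+o_\infty\geq\Delta\lambda_{j+2}>2\wid(P_{j+1})$, so it vanishes too. Since $I$ generates $\Z$, we get $\chi(\lambda_{j+1})=1$. As $\chi$ was arbitrary, $t_j$ is supported in $\lambda_j\Z$, and $\rho_j=\lambda_{j+1}/\lambda_j$ is an integer, necessarily at least $3$.

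\emph{Step 3: counting poles.} We now have $\wid(q_j)\leq\Delta\lambda_j/2+O(1)$. Restricting $q_j$ to a coset of $\lambda_j\Z$ shows that $t_j=\phi_j(T^{\lambda_j})$, where $\phi_j\in\F(X)$ is finite at $0$ and $\infty$ and has degree at most $\wid(q_j)/\lambda_j$. Thus $\deg\phi_j\leq(a+b)/2$ for large $j$. But $\phi_j$ vanishes to order $a$ at $0$, and $\phi_j-\kappa$ vanishes to order $b$ at $\infty$. Hence $a=b=\deg\phi_j$, $\kappa\neq0$, and
$$\phi_j(X)=\frac{\kappa X^a}{X^a-\xi_j}\qquad\text{for some }\xi_j\in\F^*.$$
With $X=T^{\lambda_j}$ we have $1/P_j=\phi_j(X)-\phi_{j+1}(X^{\rho_j})$. After multiplication by $dX/X$, these two terms have residues $\kappa/a$ and $-\kappa/(a\rho_j)$ at their poles in $\F^*$. So no pole cancels, and $1/P_j$ has at least $3a$ poles in $\F^*$. But $P_j$ has only $2a$ zeros there. This contradiction finishes the proof of Theorem~\ref{thm:general}.
\end{proof}

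\section{The proof of Theorem~\ref{thm:independence}}\label{sec:indep}
Take a counterexample $s=(s_1,\ldots,s_m)$ with $m$ minimal. Let $P\neq0$ be a polynomial over $\Qbar$ of least degree with $P(s)=0$, and enlarge $K$ to contain its coefficients. We regard $s$ as a vector-valued series of finite type. It is enough to find
\begin{equation}\label{eq:goal}
\bfa\in K^m\setminus\{0\}\quad\text{with}\quad\bfa\cdot\nabla P(s)=0.
\end{equation}
Indeed, $\bfa\cdot\nabla P$ then vanishes identically, by the choice of $P$. So $P$ is a polynomial in $m-1$ independent linear forms over $K$. This is absurd if $m=1$, and it contradicts the minimality of $m$ otherwise.

For a scale $N$, let $\mathfrak p_N$ be the kernel of the map $K_N[X_1,\ldots,X_m]\to\C_N$ given by evaluation at $s$. It is a prime ideal containing $P$. Let $Z_N$ be its zero set over the algebraically closed field $\Omega={}^*\C$. \emph{Choose a scale $N_0$ for which $\dim Z_{N_0}$ is minimal}, and put $Z=Z_{N_0}$.

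Let $Q_1,\ldots,Q_l$ generate $\mathfrak p_{N_0}$, and define
$$\cJ=\{M\geq N_0:\ \max_i|Q_i(s)|\leq\exp(-jM)\text{ for all }j\in\N\}.$$
This is a countable intersection of internal sets. It contains $N_0$, and together with $M$ it contains $[N_0,M]$. It also contains some $M$ with $M/N_0$ infinite. For this, take the geometric mean of $N_0$ and $-\log\max|Q_i(s)|$, or any such $M$ if all $Q_i(s)=0$.

\begin{lemma}\label{lem:stable}
For $M\in\cJ$ we have $Z_M=Z$, and $Z-y(M)$ is defined over $K(\Gamma_M)$.
\end{lemma}
\begin{proof}
The extension $K_M/K_{N_0}$ is regular, because $K_{N_0}$ is algebraically closed in ${}^*K$. So $\mathfrak p_{N_0}K_M[X]$ is prime. It is contained in $\mathfrak p_M$, and the minimality of the dimension forces equality. The set $Z-y(M)$ is therefore cut out by the polynomials over $K_M$ that vanish at $t(M)$ in $\C_M$. By Proposition~\ref{prop:disjoint} for the fine grading, these are spanned by polynomials over $K(\Gamma_M)$.
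\end{proof}

Let $L=\{x\in\Omega^m:x+Z=Z\}$. This is a Zariski closed subgroup, hence a linear subspace. It is proper because $\emptyset\neq Z\neq\Omega^m$. It is also the stabilizer of $Z-y(N_0)$, so it is defined over $K(\Gamma_{N_0})$. Write $L=\ker\pi$, where $\pi$ is a matrix with entries in $K[\Gamma_{N_0}]$. If $L=0$, take $\pi$ to be the identity.

\begin{proposition}\label{prop:linear}
There is a vector $\kappa$ over $K_{N_0}$ with $Z=\{x:\pi x=\kappa\}$. In particular $\pi s=\kappa$ in $\C_M$ for all $M\in\cJ$.
\end{proposition}
\begin{proof}
Let $M\in\cJ$. An automorphism $\sigma$ of $\Omega$ over $K_{N_0}(\Gamma_M)$ preserves both $Z$ and $Z-y(M)$. So $\sigma y(M)-y(M)\in L$, and $\sigma$ fixes $\pi y(M)$. Hence $\pi y(M)$ has coordinates in $K_{N_0}(\Gamma_M)$. In other words, for some $B\in\N$, each coordinate is a quotient of two sums of at most $B$ terms
\begin{equation}\label{eq:uniform}
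a\gamma^\bfe\qquad\text{with }a\in{}^*K,\quad h(a)\leq BN_0,\quad\|\bfe\|\leq BM.
\end{equation}
By saturation, one $B$ works for all $M\in\cJ$.

Fix $M\in\cJ$ with $M/N_0$ infinite, and use the coarse grading at $M$. Then $K_{N_0}\subset K_M^0$. Each coordinate $\xi$ of $\pi s=\pi y(M)+\pi t(M)$ lies in $\widehat E\subset\cH$. Let $\xi_0\in K_M^0$ be its component of degree $0$. We claim that $v(\xi-\xi_0)>0$.

If not, the least degree $g\neq0$ of $\xi-\xi_0$ has $v(g)\leq0$. Let $0<\epsilon<1$ be standard, and let $\eta$ be the corresponding coordinate of $\pi y(\epsilon M)$. Then $\xi-\eta$ is a coordinate of $\pi t(\epsilon M)$, so $v(\xi-\eta)>0$. Hence $g$ is also the least degree of $\eta-\xi_0$. By \eqref{eq:uniform} for $\epsilon M$, we have $\eta-\xi_0=(p-\xi_0q)/q$, where $p$ and $q$ are supported in the ball of radius $B\epsilon$ in $\R^r$. So $\|g\|\leq2B\epsilon$ for every $\epsilon$, a contradiction.

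Let $\kappa$ be the vector of the $\xi_0$, and put $M'=N_0+\sum h(\kappa_i)$. Then $M'\in\cJ$ and $M'=o(M)$, so the claim gives $\pi s=\kappa$ in $\C_{M'}$. Therefore $Z=Z_{M'}$ lies in the coset $\{\pi x=\kappa\}$ of $L$. Being non-empty and stable under $L$, it equals that coset. Since $Z$ and $\pi$ are defined over $K_{N_0}$, so is $\kappa$. The last assertion follows from the Nullstellensatz.
\end{proof}

To obtain a direction with algebraic coordinates we use the following observation.

\begin{lemma}\label{lem:direction}
Let $\beta\in K^*$ with $|\beta|<1$. Let $x=\sum\bfa_i\beta^{n_i}\neq0$ be a finite sum, with $\bfa_i\in K^m$ and $n_i\in{}^*\Z$. Then some $\beta^{-n_i}x$ is infinitely close to a non-zero vector of $K^m$.
\end{lemma}
\begin{proof}
Merge the terms whose exponents differ by a standard integer, discard the zero terms, and take the least remaining exponent.
\end{proof}

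\begin{proposition}\label{prop:point}
If $L=0$, then \eqref{eq:goal} has a solution.
\end{proposition}
\begin{proof}
We have $s\neq\kappa$ in $\Omega^m$, since otherwise $s\in K^m$ by transfer. Put $N=-\log\max_i|s_i-\kappa_i|$. By Proposition~\ref{prop:linear}, $N/N_0$ is infinite. If $N_0\leq M=o(N)$, then $t(M)=\kappa-y(M)$ in $\C_M$. By Proposition~\ref{prop:telescope}(i), the coordinates of $\kappa-y(M)$ are then $(B,M)$-short for some $B$. By saturation with $X_j=[N_0,N/j]$, they are still short for some $M=N/j$ with $j\in\N$.

At this scale $M$, the vector
$$\tau=s-\kappa=t(M)-(\kappa-y(M))$$
has valuation $j$, so it is non-zero. It is a convergent sum of vectors $f\ev n$ with $f\in K(X_1,\ldots,X_r)^m$ and $n\asymp M$. Expand it in the coarse field $\cH$, and let $g$ be its least degree, so that $v(g)=j>0$. The component $\tau_g$ is a finite sum of terms $\bfa\gamma^{n\bfe}$, with $\bfa\in K^m$, $\bfe\in\Z^r$ and $\st(n/M)\bfe=g$. All these $\bfe$ are positive multiples of one primitive vector $\bfe_0$, and $|\gamma^{\bfe_0}|<1$. So Lemma~\ref{lem:direction} applies to $\tau_g$.

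The Taylor coefficients of $P$ at $\kappa$ lie in $K_M^0$. The component of degree $g$ of the equation $P(\kappa+\tau)=0$ is therefore $\tau_g\cdot\nabla P(\kappa)=0$. Normalize $\tau_g$ by Lemma~\ref{lem:direction} and take standard parts.
\end{proof}

\begin{proposition}\label{prop:positive}
If $L\neq0$, then \eqref{eq:goal} has a solution.
\end{proposition}
\begin{proof}
Fix $M\in\cJ$ with $M/N_0$ infinite. Use the fine grading at $M$, and put $t=t(M)$. The coordinates of $\pi t=\kappa-\pi y(M)$ lie in $\widehat E\cap K_M=E$. On the other hand $t\notin E^m$, since otherwise $Z_M$ would be a point.

For a primitive $\bfe\in\Z^r$ with $|\gamma^\bfe|<1$, put $V(\bfe)=\Lambda\bfe\subset G$. These subspaces meet pairwise in $0$. The ring $R(\bfe)$ of elements of $R$ supported in $V(\bfe)$ is spanned over $K$ by the $\gamma^{n\bfe}$ with $n=O(M)$. We claim that
\begin{equation}\label{eq:kernel}
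L\text{ contains a non-zero vector with coordinates in some }R(\bfe).
\end{equation}
Granting this, Lemma~\ref{lem:direction} gives $x\in L\cap K_M^m$ infinitely close to some $\bfa\in K^m\setminus\{0\}$. Since $P$ vanishes on $Z=Z+L$, so does $x\cdot\nabla P$. This polynomial therefore lies in $\mathfrak p_M$. So $x\cdot\nabla P(s)$ is infinitesimal, and \eqref{eq:goal} follows.

Assume that \eqref{eq:kernel} fails. We show that $t\in E^m$, which is a contradiction. Write $\pi=\sum_{\xi\in\Xi}\pi_\xi$ in homogeneous components. The finite set $\Xi\subset G$ consists of elements of coarse degree $0$, because $N_0=o(M)$.

\emph{Step 1: coincidences of degrees.} Let the $U_j$ be as in Lemma~\ref{lem:tail}. Let $\cV$ be the union of the finitely many $V(\bfe)$ that contain a non-zero element of $\Xi-\Xi$. Suppose that
\begin{equation}\label{eq:collision}
\xi+g=\xi'+g',\qquad\xi\neq\xi'\text{ in }\Xi,\qquad g,g'\in\textstyle\bigcup_jU_j,\qquad v(g)>0.
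\end{equation}
Write $g=\bfe_1[\nu_i]$ and $g'=\bfe_2[\nu_j]$ with $\bfe_1,\bfe_2\in\Q^r$. Comparing coarse degrees shows that $\bfe_1$ and $\bfe_2$ are positive multiples of one primitive $\bfe$ with $|\gamma^\bfe|<1$. Then $g$, $g'$ and $\xi-\xi'$ lie in $V(\bfe)$. So \eqref{eq:collision} implies $g,g'\in\cV$. As $v>0$ on $\supp t$, it follows that
\begin{equation}\label{eq:read}
(\pi t)_{\xi+g}=\pi_\xi t_g\qquad\text{for }\xi\in\Xi\text{ and }g\in\textstyle\bigcup_jU_j\setminus\cV.
\end{equation}

\emph{Step 2: the part of $t$ outside $\cV$.} Each $\pi_\xi$ is a monomial times a matrix over $K$. These matrices have no common kernel, since \eqref{eq:kernel} fails. So there are matrices $\rho_\xi$, homogeneous of degree $-\xi$, with $\sum\rho_\xi\pi_\xi=1$. By Lemma~\ref{lem:support}, $\pi t$ is supported in $\Xi+(U_1\cup\cdots\cup U_J)$ for some $J$.

If $t_g\neq0$ and $g\notin\cV$, then some $(\pi t)_{\xi+g}$ is non-zero by \eqref{eq:read}. Thus $\xi+g=\xi'+g'$ with $g'\in U_1\cup\cdots\cup U_J$, and Step~1 gives $g=g'$. Hence $\supp t\subset U_1\cup\cdots\cup U_J\cup\cV$. For each distinct space $U$ among $U_1,\ldots,U_J$, put
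$$z_U=\sum_{\xi\in\Xi}\rho_\xi\cdot(\pi t)|_{\xi+U}.$$
This vector lies in $E^m$ by Lemma~\ref{lem:coset}. It is supported in $U$, and it agrees with $t$ on $U\setminus\cV$ by \eqref{eq:read}. So $t'=t-\sum_Uz_U$ is supported in $\cV$, and $\pi t'$ has coordinates in $E$.

\emph{Step 3: the part inside $\cV$.} Let $V=V(\bfe)$ be one of the spaces forming $\cV$, and let $W$ be a coset of $V$. By Lemma~\ref{lem:coset}, $(\pi t')|_W$ has coordinates in $E$. It differs from $\pi|_W\cdot t'|_V$ by finitely many terms, since $W$ meets a translate of any other $V(\bfe')$ in at most one point. Each $\pi|_W$ is a monomial times a matrix over $R(\bfe)$. Stacked together, these matrices have rank $m$, since \eqref{eq:kernel} fails. Hence $t'|_V\in E^m$. Summing over $V$ and correcting the constant term gives $t'\in E^m$, and so $t\in E^m$.
\end{proof}

Propositions~\ref{prop:point} and~\ref{prop:positive} complete the proof of Theorem~\ref{thm:independence}.

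\section{The proof of Theorem~\ref{thm:FL}}
The numbers in the theorem lie in $\mathscr L$. By Theorem~\ref{thm:independence}, it suffices to show that $s=\sum(a_n/F_n+b_n/L_n)$ is algebraic if and only if \eqref{eq:exception} holds.

Let $\gamma=(\sqrt5-1)/2$, so that $\sqrt5F_n=\gamma^{-n}-(-\gamma)^n$ and $L_n=\gamma^{-n}+(-\gamma)^n$. Put $(c_n,b_n')=(\sqrt5a_n,b_n)$ for even $n$ and $(c_n,b'_n)=(b_n,\sqrt5a_n)$ for odd $n$. Put $a_n'=c_n-c_{n/2}$, where $c_{n/2}=0$ for odd $n$. From $\frac X{1-X^2}=\frac X{1-X}-\frac{X^2}{1-X^2}$ we get
\begin{equation}\label{eq:normal}
s=\sum_{n\in A}\Big(a_n'\frac{\gamma^n}{1-\gamma^n}+b_n'\frac{\gamma^n}{1+\gamma^{2n}}\Big),\qquad A=\{n:(a_n',b_n')\neq(0,0)\}.
\end{equation}
This series is of finite type. Condition \eqref{eq:exception} forces $a_n=0$ for large odd $n$, because a lacunary set contains only finitely many disjoint chains $\{2^in:i\geq0\}$. It follows directly that \eqref{eq:exception} holds if and only if $A$ is finite, and then $s$ is algebraic.

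Suppose now that $A$ is infinite and that $s\in K$. We apply Section~\ref{sec:prelim} to \eqref{eq:normal}, with the fine grading.

\begin{lemma}\label{lem:finite}
At every scale $N$ there are only finitely many $\nu_j$. If there is at least one, then $t(N)\neq0$.
\end{lemma}
\begin{proof}
Let $U$ be one of the $U_j$, and write $t(N)|_U=\varphi\ev\nu$ as in Proposition~\ref{prop:telescope}(i). By that proposition, it suffices to show that $\varphi\neq0$ and that only finitely many $j$ have $U_j=U$. From now on $j$ runs over these indices.

Write $\nu_j=\rho_j(\nu+\tau_j)$ with $\rho_j,\tau_j\in\Q$. The $\rho_j$ are positive and grow at least geometrically. Let $\chi$ be the non-trivial character modulo $4$, and write $\rho\mid x$ for $x/\rho\in\Z$. For rational $\tau$ and rational $x>0$, put
$$A_\tau(x)=\sum_{\tau_j=\tau,\ \rho_j\mid x}a'_{\nu_j},\qquad B_\tau(x)=\sum_{\tau_j=\tau,\ \rho_j\mid x}b'_{\nu_j}\chi(x/\rho_j).$$
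Let $\Phi(x)$ be the coefficient of $X^x$ in $\varphi$, which is zero for $x\notin\Z$. Comparing components of degree $x[\nu]$ gives $\Phi(x)=\sum_\tau(A_\tau(x)+B_\tau(x))\gamma^{\tau x}$.

Fix $x$. For each $j$, at most one prime $p$ has $\rho_j\mid px$ and $\rho_j\nmid x$, and this prime is at least $\rho_j/x$. These primes have a convergent sum of reciprocals. For all other primes,
\begin{equation}\label{eq:primes}
\Phi(px)=\sum_\tau\big(A_\tau(x)+\chi(p)B_\tau(x)\big)\gamma^{\tau px},
\end{equation}
where the sum is finite. By Dirichlet's theorem, \eqref{eq:primes} holds for infinitely many primes in every reduced residue class.

If $x\notin\Z$, the left side is zero for large $p$. Letting $p\to\infty$ in both odd classes modulo $4$ gives $A_\tau(x)=B_\tau(x)=0$. For fixed $\tau$, the $\rho_j$ with $\tau_j=\tau$ are distinct. If $x$ were the least non-integer among them, we would get $a'_{\nu_j}=b'_{\nu_j}=0$ for the corresponding $j$. So all $\rho_j$ are integers.

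For large integers $x$ we have $\Phi(x)=\sum_\eta P_\eta(x)\eta^x$, a finite sum with polynomials $P_\eta$. Put $\Psi_\tau(x)=\sum P_\eta(0)(\eta\gamma^{-\tau})^x$, summed over those $\eta$ for which $\eta\gamma^{-\tau}$ is a root of unity. Then $\Psi_\tau=0$ for all but finitely many $\tau$. Let $Q$ be a multiple of $4$ and of the orders of all these roots of unity.

By the Skolem--Mahler--Lech theorem \cite[Theorem~2.1]{EPSW}, a complex linear recurrence with infinitely many zeros vanishes on an arithmetic progression. So, for a fixed integer $x\geq1$, each reduced class modulo $Q$ contains a whole progression of integers $p$ satisfying \eqref{eq:primes}. On that progression, compare the polynomial coefficients of $\gamma^{\tau px}$ and take their constant terms. We obtain
$$\Psi_\tau(px)=A_\tau(x)+\chi(p)B_\tau(x)\qquad\text{whenever }\gcd(p,Q)=1.$$
Thus $A_\tau$ and $B_\tau$ are the even and odd parts of $\Psi_\tau$. They have period $Q$, and they satisfy $A_\tau(px)=A_\tau(x)$ and $B_\tau(px)=\chi(p)B_\tau(x)$. If some $\tau_j$ equals $\tau$, then evaluating at the least such $\rho_j$ shows that $\Psi_\tau\neq0$. Hence $\varphi\neq0$, and only finitely many $\tau$ occur.

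Fix $\tau$. Put $a(\rho_j)=a'_{\nu_j}$ and $b(\rho_j)=b'_{\nu_j}$ when $\tau_j=\tau$, and let $a$ and $b$ vanish elsewhere. The sum $A_\tau(x)=\sum_{d\mid x}a(d)$ depends only on $\gcd(x,Q)$. By M\"obius inversion, $a(d)=0$ unless $d\mid Q$. Likewise, for fixed $i\geq0$ and odd $x$,
$$\chi(x)B_\tau(2^ix)=\sum_{d\mid x}\chi(d)\,b(2^id)$$
depends only on $\gcd(x,Q)$. So for odd $d$ we have $b(2^id)=0$ unless $d\mid Q$. Finally, take $p\equiv-1\pmod 4$ with $p\equiv1$ modulo the odd part of $Q$. For large $i$ we have $2^ip\equiv2^i\pmod Q$, so $B_\tau(2^ix)=0$ for all $x$, and hence $b(2^id)=0$ for all odd $d$. Thus $a$ and $b$ have finite support.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:FL}]
Take any scale $N$. By Lemma~\ref{lem:finite}, some $x\asymp N$ exceeds $N$ and all the $\nu_j$. Then $t(x)$ lies in $K_N$ and vanishes in $\C_N$, so $t(x)=0$. Since $A$ is infinite, ${}^*A$ has a least element $n>x$. Then $t(n-1)=t(x)=0$, which contradicts Lemma~\ref{lem:finite} at the scale $n-1$.
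\end{proof}

\end{document}
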